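\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\sk}{\operatorname{sk}}

\DontPrintSemicolon
\SetArgSty{textnormal}
\SetKwProg{Function}{function}{}{}

\title{Dynamic Algorithms for Estimating\\the Output Size of Conjunctive Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
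In \emph{output size estimation}, we are given a database of $n$ tuples and want a $(1\pm\eps)$-approximation to the number of distinct answers of a fixed conjunctive query. For acyclic queries on a static database, time $\tO(n/\eps^2)$ suffices by the counting-to-decision reduction of Dell, Lapinskas, and Meeks. Under updates, Berkholz, Keppeler, and Schweikardt [PODS'17] showed that the \emph{exact} count can be maintained efficiently for q-hierarchical queries and, under fine-grained hypotheses, for no others. Their class excludes even the projection of a join of two binary relations onto its endpoints.

We show that once approximation is allowed, projections are no longer an obstacle. For any fixed number of output variables, we give:
\begin{enumerate}
\item an algorithm for all \emph{hierarchical} queries under insertions and deletions, with worst-case time $\tO(1/\eps^2)$ per operation (no other self-join-free query admits polylogarithmic time, unless triangles can be detected in near-linear time);
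\item an algorithm for all \emph{acyclic} queries under insertions only, or deletions only, with amortized expected time $\tO(1/\eps^2)$ per operation;
\item a distinct-count sketch of size $\tO(1/\eps^2)$ that composes without loss under both union and Cartesian product.
\end{enumerate}
All three also produce an almost uniform sample.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{conjunctive query} is a formula $Q(X_1,\dots,X_k)=\exists Y_1\cdots\exists Y_l\,(A_1\wedge\dots\wedge A_q)$ in which each \emph{atom} $A_j$ applies a relation symbol to some of the variables. On a database $D$ of at most $n$ tuples, it defines a set $Q(D)$ of $k$-tuples. The \emph{output size estimation} problem is to approximate $|Q(D)|$ within a factor $1\pm\eps$.\footnote{The query is fixed throughout. The notation $\tO(\cdot)$ hides a power of $\log(n/\eps)$ whose exponent is $O(k)$.} In SQL terms, this is \texttt{COUNT DISTINCT} over a join. Special cases include counting distinct elements~\cite{FM85,BJKST02} and predicting the number of non-zero entries of a Boolean matrix product~\cite{ACP14}. The difficulty comes from the quantifiers: an answer may have many witnesses, but must be counted once.

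For static databases, strong general tools are available. Arenas, Croquevielle, Jayaram, and Riveros~\cite{ACJR21} gave a fully polynomial randomized approximation scheme for queries of bounded hypertree width. Dell, Lapinskas, and Meeks~\cite{DLM22} reduced approximate counting of $k$-tuples to $\tO(1/\eps^2)$ adaptively chosen emptiness tests. Together with Yannakakis' algorithm~\cite{Yan81}, this gives time $\tO(n/\eps^2)$ for every acyclic query; see also~\cite{FGRZ22}. Hu and Huang~\cite{HH26} recently obtained output-sensitive bounds for matrix, star, and chain queries.

When tuples are inserted and deleted, the relevant query classes are smaller. Let $\at(Y)$ be the set of atoms containing variable $Y$. A query is \emph{hierarchical} if the sets $\at(Y)$, taken over all free and quantified variables, are pairwise nested or disjoint. It is \emph{q-hierarchical} if moreover $\at(X)\subsetneq\at(Y)$ never holds for a free $X$ and a quantified $Y$. Berkholz, Keppeler, and Schweikardt~\cite{BKS17} showed that constant update time suffices to decide whether $Q(D)$ is empty for hierarchical queries, and to maintain $|Q(D)|$ for q-hierarchical queries. They also showed that exact counting needs polynomial update time for all remaining queries, assuming the online matrix-vector and orthogonal vectors conjectures. Subsequent work has studied trade-offs with polynomial update time~\cite{KNOZ20,ACDKO26}, semiring aggregates~\cite{CDOZ26,WH26}, and sampling from joins under insertions~\cite{DHY26}.

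Many natural queries are hierarchical but not q-hierarchical. For these, emptiness is easy to maintain and the exact count is hard.\footnote{For $\exists Y\,(R(X_1,Y)\wedge S(X_2,Y))$, exact counting detects triangles using only insertions. Let $R$ and $S$ hold the $2m$ oriented edges of a graph. Then, for every oriented edge $(u,v)$, insert $R(u,y)$ and $S(v,y)$ with a fresh $y$. The count grows by $2m$ if and only if the graph is triangle-free.} Approximate counting lies between the two tasks.

\begin{quote}\centering
\emph{Q1: For which conjunctive queries can the output size be $(1\pm\eps)$-approximated under updates in time $\mathrm{poly}(\log n,1/\eps)$ per operation?}
\end{quote}

Some cases follow from existing techniques. For $k=1$ one can propagate minimum hash values, as in Cohen's size estimation framework~\cite{Coh97}. For $k=2$, Addanki, McGregor, and Musco~\cite{AMM22} estimate the number of edges of a graph from $\tO(1/\eps^5)$ non-adaptive emptiness tests, and one can maintain each test separately. (Joins of two relations were also studied in the streaming model~\cite{GGKR05}.) For a \emph{star query} $\exists Y\bigwedge_i R_i(X_i,Y)$, the output is a union of explicitly stored product sets, so the dynamic union estimation algorithm of Bhore, Bringmann, Chan, and Wang~\cite{BBCW26} gives amortized time $\tO(1/\eps^2)$. That algorithm needs size, sampling, and membership oracles for each set in the union. Such oracles are unavailable once unions are nested, as in the hierarchical query
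\[
Q(X_1,X_2,X_3)=\exists Y\,\exists Z_1\exists Z_2\exists Z_3\ \bigwedge_{i=1}^3\bigl(R_i(Y,Z_i,X_i)\wedge T_i(Y,Z_i)\bigr).
\]
We know of no earlier polylogarithmic bound for this query, even for constant $\eps$.

The output of an acyclic query is built from single values by unions and Cartesian products. Classical distinct-count sketches~\cite{FM85,BJKST02} support the first operation, but not the second. This raises a question that is of interest apart from updates.

\begin{quote}\centering
\emph{Q2: Is there a distinct-count sketch of size $\tO(1/\eps^2)$ such that the sketches of $U$ and $V$ determine the sketches of both $U\cup V$ and $U\times V$?}
\end{quote}

\section{Our Contributions}

\subsection{Hierarchical queries with insertions and deletions}

Our algorithms maintain a database $D$ under single-tuple updates and support two further operations. The operation \textsc{estimate} returns a $(1\pm\eps)$-approximation to $|Q(D)|$ with high probability. The operation \textsc{sample} returns an output whose distribution is within total variation distance $\eps$ of the uniform distribution on $Q(D)$, provided that this set is non-empty. We assume an oblivious adversary, meaning that the update sequence does not depend on the algorithm's random choices. The guarantees hold for each call separately, and the outputs of different calls are correlated.

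\begin{theorem}[Section~\ref{sec:dynamic}]\label{thm:dynamic}
Let $Q$ be a hierarchical conjunctive query, or a union of such queries. There is an algorithm that supports insertions, deletions, \textsc{estimate}, and \textsc{sample} in worst-case time $\tO(1/\eps^2)$ each, using space $\tO(n/\eps^2)$.
\end{theorem}

Any subset of the variables may be free, and relation symbols may repeat. For \emph{self-join-free} queries, in which they do not repeat, there is a converse. It is a variant of the Boolean lower bound in~\cite{BKS17}.

\begin{theorem}[Section~\ref{sec:lower}]\label{thm:lower}
Let $Q$ be self-join-free and not hierarchical, and fix $\eps<1$. If insertions, deletions, and \textsc{estimate} can be supported in amortized time $T(n)$, initialization included, then triangles in $m$-edge graphs can be detected in randomized time $O(m\log m\cdot T(O(m)))$.
\end{theorem}

No algorithm running in time $m^{1+o(1)}$ is known for triangle detection; the classical bound~\cite{AYZ97} is $m^{4/3}$ even with optimal matrix multiplication. If no such algorithm exists, the two theorems settle (Q1) for self-join-free queries: \emph{the output size can be approximated in polylogarithmic time per operation if and only if the query is hierarchical.}

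\subsection{Acyclic queries with monotone updates}

If all updates are of the same kind, we can handle every acyclic query.

\begin{theorem}[Section~\ref{sec:monotone}]\label{thm:monotone}
Let $Q$ be an acyclic conjunctive query, or a union of such queries. There is an algorithm that processes $N\le n$ insertions into an empty database in total expected time $\tO(N/\eps^2)$. The same bound covers preprocessing a database of $N$ tuples and then processing any sequence of deletions. At any moment, \textsc{estimate} and \textsc{sample} take time $\tO(1/\eps^2)$.
\end{theorem}

Up to logarithmic factors, the total update time equals the cost of running the general static algorithm once. Acyclicity appears to be necessary: for a self-join-free cyclic query, even one emptiness test in near-linear time would detect triangles, or their analogues in uniform hypergraphs, in time near-linear in the number of edges~\cite{BB13}.

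\subsection{A sketch for unions and products}

Both algorithms rest on a positive answer to (Q2). For a set of attributes $I\subseteq[k]$, let $[n]^I$ be the set of tuples that assign a value in $[n]$ to each attribute in $I$.

\begin{theorem}[Section~\ref{sec:sketch}]\label{thm:sketch}
Fix $k\ge1$. Using shared randomness, one can assign to every set $U\subseteq[n]^I$, for every $I\subseteq[k]$, a sketch $\sk(U)$ of $O(\log^{6k+3}(n/\eps)/\eps^2)$ words such that the following can be computed in time $\tO(1/\eps^2)$:
\begin{enumerate}
\item the sketch of the empty set or of a given singleton;
\item $\sk(U\cup V)$ from $\sk(U)$ and $\sk(V)$, if $U$ and $V$ have the same attributes;
\item $\sk(U\times V)$ from $\sk(U)$ and $\sk(V)$, if $U$ and $V$ have disjoint attributes;
\item from $\sk(U)$, a $(1\pm\eps)$-approximation to $|U|$ with high probability and, if $U\ne\emptyset$, a sample within total variation distance $\eps$ of uniform on $U$.
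\end{enumerate}
\end{theorem}

Given the shared randomness, $\sk(U)$ depends only on the set $U$. Errors therefore do not accumulate, however many operations are used to build $U$. The dependence on $\eps$ is optimal up to logarithmic factors, since $\Omega(1/\eps^2)$ bits are needed already for unions with $k=1$ and $\eps\ge n^{-1/2}$~\cite{Woo04}. We have not optimized the exponent of the logarithm.

\section{Technical Overview}

\subsection{Hierarchical queries with insertions and deletions}

A well-known way to count a union is to fix a random subset of the universe by hashing, and to list the sampled points of each member without scanning it. This needs a hash function suited to the members. Suitable functions are known for products of two sets~\cite{ACP14}, for boxes~\cite{TW12}, and for convex bodies~\cite{BBCW26}. Our members are products whose factors are themselves known only through sketches.

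We give every value of every attribute an independent geometric \emph{score}, and let the score of a tuple be the sum of the scores of its entries. The $s$ best tuples of a union or a product are determined by the $s$ best tuples of its operands. We can therefore pass ranked lists up an evaluation tree of the query, as is done in ranked enumeration~\cite{DHK22}. For a hierarchical query, an update affects only constantly many intermediate sets, and the $s$ best answers can be maintained in time $\tO(s)$.

\subsection{Acyclic queries with monotone updates}

For an acyclic query, one intermediate set may be a factor of many products, so a single change can be expensive. With adversarial weights this is a real barrier, even under insertions alone~\cite{CDOZ26}. With random scores, however, we show that the $s$ best tuples of a growing set change only $\tO(s)$ times in expectation. For one attribute this is the familiar bound on the number of records used by Cohen~\cite{Coh97}. For several attributes the scores are dependent, and we argue separately for each period in which the set doubles.

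\subsection{A sketch for unions and products}

The main task is to recover $|U|$ from ranked lists. The usual estimators fail because tuples that share entries have correlated scores. For example, the best score in a $\sqrt m\times\sqrt m$ grid is typically $\log m+O(1)$, whereas among $m$ pairs with no shared entries it is $\log m+\log\log m+O(1)$.

We use two independent score tables, $h$ and $g$. For a prefix $p$ of a tuple in $U$, let $d(p)$ be the best $h$-score of a completion of $p$. We think of $2^{d(p)}$ as a rough guess of the number of completions. A tuple is \emph{sampled} if, at every position, its $g$-score is at least the drop in $d$ at that position. The drops telescope, so all tuples are sampled with exactly the same probability, however poor the guesses are.

Telescoping estimates along prefixes goes back to Jerrum, Valiant, and Vazirani~\cite{JVV86}. Maxima under additive random perturbations were used as such estimates by Hazan, Maji, and Jaakkola~\cite{HJ12,HMJ13}. These methods choose a prefix and then examine its completions, which a sketch cannot do. Our observation is that this adaptivity is unnecessary. A length-$i$ prefix of a sampled tuple, followed by its best completion, has a high score in the \emph{hybrid} table that uses $g$ on the first $i$ attributes and $h$ on the rest. The whole sample can thus be read off the ranked lists of $k$ hybrid tables that are fixed in advance.

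Lists of length $s$ are too short with probability $\tO(1/s)$. Averaging $\tO(1/\eps^2)$ independent copies with $s=\tO(1/\eps)$ would give size $\tO(1/\eps^3)$. To obtain $\tO(1/\eps^2)$, we use many short lists and few long ones, following the multilevel Monte Carlo method~\cite{Gil08}.

\section{Preliminaries}

\subsection{Technical setup}

The parameters $n\ge2$ and $\eps\in(0,1)$ are known in advance. Logarithms are binary, $[n]=\{1,\dots,n\}$, and words have $O(\log(n/\eps))$ bits. An event holds \emph{with high probability} if it fails with probability at most $n^{-c}$, where the constant $c$ can be chosen freely. After enlarging $n$ by a constant factor, we may assume that all values lie in $[n]$: a dictionary gives each newly appearing value the smallest identifier not in use. We assume $k\ge1$. (For $k=0$, the ranked list maintained below reveals directly whether $Q(D)$ is empty.)

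Let $\lambda:=\lceil c_k\log(n/\eps)\rceil$ and $\eta:=kn^ke^{-\lambda/2}$. We choose the constant $c_k$ large enough that
\begin{equation}\label{eq:lambda}
\lambda\ge16(k+2),\qquad \lambda^kn^k\le2^{\lambda-2},\qquad n^k\eta\le\frac{\eps}{32\lambda^k}.
\end{equation}

\subsection{Ranked lists}

\begin{definition}[table, ranked list]
A \emph{table} is a function $f\colon[k]\times[n]\to\{0,1,2,\dots\}$. The \emph{score} of $x\in[n]^I$ is $f(x):=\sum_{i\in I}f(i,x_i)$. We order $[n]^I$ by decreasing score and break ties lexicographically. For $U\subseteq[n]^I$, the \emph{ranked list} $\Top^f_r(U)$ consists of the first $\min\{r,|U|\}$ tuples of $U$. We omit $f$ when it is clear.
\end{definition}

\begin{lemma}\label{lem:compose}
Fix a table and a power of two $r$, and put $r_l:=\min\{r,2r/2^l\}$. For sets $U_j$ with the same attributes, and for sets $U,V$ with disjoint attributes,
\begin{align}
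\Top_r\Bigl(\bigcup_jU_j\Bigr)&=\Top_r\Bigl(\bigcup_j\Top_r(U_j)\Bigr),\label{eq:union}\\
\Top_r(U\times V)&=\Top_r\Bigl(\bigcup_{l=0}^{\log r}\Top_{2^l}(U)\times\Top_{r_l}(V)\Bigr).\label{eq:product}
\end{align}
Moreover, $\Top_r(U\times\{y\})=\Top_r(U)\times\{y\}$.
\end{lemma}

\begin{proof}
If $\Top_r(W)\subseteq P\subseteq W$, then $\Top_r(P)=\Top_r(W)$. This gives~\eqref{eq:union}, because passing to a subset cannot increase the rank of a tuple.

Extending two tuples by the same $y$ changes neither their score difference nor the first attribute where they differ. So it preserves their order, which proves the last claim. Now let $xy\in\Top_r(U\times V)$, where $x$ has rank $a$ in $U$ and $y$ has rank $b$ in $V$. None of the $ab$ tuples in $\Top_a(U)\times\Top_b(V)$ comes after $xy$, so $ab\le r$. Choose $l$ with $2^{l-1}<a\le2^l$. Then $l\le\log r$ and $b\le r_l$, which proves~\eqref{eq:product}.
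\end{proof}

\subsection{Random scores}

A \emph{random table} has independent entries with $\Pr(f(i,v)\ge a)=2^{-a}$ for all integers $a\ge0$. Our algorithms draw each entry when it is first needed and then store it. In an implementation, we cap entries at a sufficiently large multiple of $\log(n/\eps)$. There are only $\mathrm{poly}(n/\eps)$ entries in total, so the cap has an effect with probability at most $\eps n^{-c}/3$. We ignore it from now on.

\begin{lemma}\label{lem:tail}
Let $f$ be a random table, $x$ a fixed tuple, and $0<T\le2^{\lambda-2}$. Then $\Pr(2^{f(x)}\ge T)\le\lambda^{k-1}/T$.
\end{lemma}

\begin{proof}
We may assume that $T>1$ and that $x$ has at least one attribute. Let $a:=\lceil\log T\rceil\le\lambda-2$. If $f(x)\ge a$, there are non-negative integers $a_i$ with sum $a$ such that $f(i,x_i)\ge a_i$ for every attribute $i$ of $x$. There are at most $(a+1)^{k-1}$ choices for these integers, and each choice has probability $2^{-a}\le1/T$.
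\end{proof}

Let $U\subseteq[n]^I$ be non-empty. A \emph{prefix} of length $i$ is the restriction of a tuple in $U$ to its first $i$ attributes. It is \emph{proper} if $i<|I|$. The empty prefix is written $()$. For a table $h$ and a prefix $p$, define
\begin{equation}\label{eq:d}
d(p):=\max\{h(z):pz\in U\}.
\end{equation}
Thus $d(x)=0$ for $x\in U$. If $p$ is proper and $i$ is the next attribute, then
\begin{equation}\label{eq:rec}
d(p)=\max_v\,\bigl(h(i,v)+d(pv)\bigr).
\end{equation}
Here and below, $v$ ranges over the values for which $pv$ is a prefix. In particular, $d(p)\ge d(pv)$.

\begin{definition}[balanced]
A table $h$ is \emph{balanced} for $U$ if $\sum_v2^{d(pv)}\le\lambda2^{d(p)}$ for every proper prefix $p$.
\end{definition}

\begin{lemma}\label{lem:balanced}
A random table $h$ fails to be balanced for $U$ with probability at most $k|U|e^{-\lambda/2}\le\eta$. If $h$ is balanced for $U$, then $\max_{x\in U}2^{h(x)}\ge|U|/\lambda^k$.
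\end{lemma}

\begin{proof}
Fix a proper prefix $p$ with next attribute $i$. Condition on the entries of $h$ for attributes after $i$. This fixes every $d(pv)$, and hence $W:=\sum_v2^{d(pv)}$. By~\eqref{eq:rec}, the inequality for $p$ fails exactly when $2^{h(i,v)}<y_v:=W/(\lambda2^{d(pv)})$ for all $v$. This is impossible if some $y_v\le1$. Otherwise $\Pr(2^{h(i,v)}\ge y_v)=2^{-\lceil\log y_v\rceil}\ge1/(2y_v)$. By independence, the failure probability is at most $\exp(-\sum_v1/(2y_v))=e^{-\lambda/2}$. There are at most $k|U|$ proper prefixes, so the first claim follows.

For the second claim, sum $2^{d(p)}$ over the prefixes of a given length. The sum is $\max_x2^{h(x)}$ at length $0$ and $|U|$ at full length, and it grows by a factor of at most $\lambda$ in each step.
\end{proof}

\subsection{Counting via ranking}

A \emph{probe} is a pair $(f,s)$ consisting of a table $f$ and a power of two $s$, called its \emph{length}. Its \emph{result} on $U$ is $\Top_s^f(U)$. The following theorem reduces all our problems to computing results of probes. We prove it in Section~\ref{sec:sketch}, independently of Sections~\ref{sec:dynamic} and~\ref{sec:monotone}.

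\begin{theorem}\label{thm:probes}
There is a random collection of probes with fixed lengths, of total length $O(\log^{6k+3}(n/\eps)/\eps^2)$, such that the following holds.
\begin{enumerate}
\item The table of each probe is a random table. (Different tables may share entries.)
\item For every fixed $U\subseteq[n]^k$, given the results on $U$, we can compute in time $\tO(1/\eps^2)$ a $(1\pm\eps)$-approximation to $|U|$ with high probability. If $U\ne\emptyset$, we can also compute in this time a sample within total variation distance $\eps$ of uniform on $U$.
\end{enumerate}
\end{theorem}

\section{Hierarchical Queries With Insertions and Deletions}\label{sec:dynamic}

We first describe a data structure that maintains the result of one probe on $Q(D)$ for any acyclic query $Q$. We then bound its update time for hierarchical queries.

\subsection{Preparations}

Each atom receives its own copy of its relation, stored as the set of assignments to its variables that satisfy it. An update to $D$ becomes $O(1)$ updates of the same kind to these copies, which we perform one after another. This takes care of repeated relation symbols and repeated variables.

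We use a standard form of evaluation tree~\cite{Yan81,NO18}. Every node $a$ has a set of variables $\key(a)$. Start with a forest that has one leaf per atom, whose key is the set of variables of that atom. Then apply the following steps.
\begin{itemize}
\item \emph{Projection.} If a variable $Y$ lies in the key of exactly one root $b$, give $b$ a parent $a$ with $\key(a)=\key(b)\setminus\{Y\}$. We say that $a$ \emph{eliminates} $Y$.
\item \emph{Join.} If distinct roots $b,c$ satisfy $\key(c)\subseteq\key(b)$, give them a common parent $a$ with $\key(a)=\key(b)$.
\end{itemize}
In both steps $b$ is the \emph{main child} of $a$, and in a join $c$ is the \emph{side child}. A \emph{view tree} is a single tree obtained in this way whose root has an empty key. These steps form the Graham--Yu--\"Ozsoyo\u{g}lu reduction, so $Q$ has a view tree if and only if it is acyclic~\cite{BFMY83}. The reader may take this as the definition of acyclicity. A view tree is \emph{strict} if $\key(c)=\key(b)$ at every join.

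\begin{lemma}\label{lem:strict}
Every hierarchical query has a strict view tree.
\end{lemma}

\begin{proof}
For each variable not yet eliminated, consider the set of roots whose keys contain it. Initially these sets are pairwise nested or disjoint. Projections, and joins of roots with equal keys, preserve this property. It remains to show that one of these steps applies until we have a view tree.

If all root keys are empty, we can join any two roots. Otherwise take a variable $Y$ whose set of roots is inclusion-minimal. If this set has one element, we eliminate $Y$. If it contains two roots $b,c$, then by minimality every variable in $\key(b)\cup\key(c)$ occurs in all roots that contain $Y$. Hence $\key(b)=\key(c)$, and we join $b$ and $c$.
\end{proof}

A \emph{cell} is a pair $(a,\alpha)$, where $a$ is a node and $\alpha$ assigns values to $\key(a)$. Consider all extensions of $\alpha$ to the variables eliminated in the subtree of $a$ that satisfy every atom in this subtree. The \emph{view} $U_a[\alpha]$ is the set of their restrictions to the \emph{free} variables eliminated in the subtree. We identify the free variable $X_i$ with attribute $i$.

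The only view at the root is $Q(D)$. A view at a leaf is $\{()\}$ if $\alpha$ satisfies the atom, and $\emptyset$ otherwise. When a variable is eliminated, all atoms containing it lie below the eliminating node. It follows that
\begin{equation}\label{eq:views}
U_a[\alpha]=
\begin{cases}
\bigcup_vU_b[\alpha,Y{=}v]&\text{if $a$ eliminates a quantified variable $Y$,}\\[2pt]
\bigcup_vU_b[\alpha,X_i{=}v]\times\{X_i{=}v\}&\text{if $a$ eliminates a free variable $X_i$,}\\[2pt]
U_b[\alpha]\times U_c[\alpha|_{\key(c)}]&\text{if $a$ is a join.}
\end{cases}
\end{equation}
We call $(a,\alpha)$ a \emph{parent} of each cell on the right-hand side. A cell is \emph{non-empty} if its view is. Every cell of a main child has exactly one parent, and every non-empty inner cell is the parent of a non-empty cell of its main child. By induction, each node has at most $|D|$ non-empty cells.

\subsection{Maintaining a ranked list}

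Fix a view tree and a probe $(f,s)$ with $\log s=O(\lambda)$. For every non-empty cell and every $r\in\{1,2,4,\dots,s\}$, we store the list $L_r$ of the $r$ best tuples in its view. For an inner cell we also store a multiset $P_r$, called its \emph{pool}:
\begin{itemize}
\item At a projection, $P_r$ is the multiset union of the lists $L_r$ of the child cells. If the eliminated variable is free, each tuple is extended by its value as in~\eqref{eq:views}.
\item At a join, $P_r$ is the multiset union of $L_{2^l}\times L'_{r_l}$ over $l=0,\dots,\log r$. Here $L$ and $L'$ denote the lists of the main and side child cells.
\end{itemize}
By Lemma~\ref{lem:compose} and~\eqref{eq:views}, the list $L_r$ of the cell consists of the $r$ best distinct tuples of $P_r$.

Each pool is a balanced search tree on its distinct tuples, augmented with multiplicities and subtree sizes. Adding or removing one copy of a tuple makes at most one tuple enter $L_r$ and at most one leave it. We find these by rank and select operations in time $\tO(1)$. The non-empty cells of each node are also kept in a search tree. At a join, we additionally index the non-empty main child cells by their restriction to the side key.

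A \emph{change} is the entry of a tuple into a list or its departure from a list. Algorithm~\ref{alg:update} propagates changes from a leaf to the root.

\begin{algorithm}[htb]
\caption{Maintaining the result of a probe}\label{alg:update}
\Function{\textsc{update}$(A,\alpha)$}{
 set the lists of the leaf cell $(A,\alpha)$ to $\{()\}$ (insertion) or $\emptyset$ (deletion)\;
 record the changes to these lists\;
 \ForEach{proper ancestor $a$ of the leaf $A$, from bottom to top}{
  \ForEach{change recorded at a cell of a child of $a$}{
   \ForEach{parent of that cell (for a side child: only parents whose main child cell is non-empty)}{
    add or remove the pool entries that are formed from the changed list entry\;
    repair the lists of the parent and record their changes\;
   }
  }
  cancel opposite changes recorded at $a$, and discard cells that became empty\;
 }
}
\end{algorithm}

\begin{lemma}\label{lem:cost}
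Algorithm~\ref{alg:update} maintains all lists correctly in space $\tO(ns)$. An update takes time $\tO(1)$, plus the following for each net change to a list $L_r$: time $\tO(1)$, and time $\tO(s/r)$ for each parent to which the change is passed.
\end{lemma}

\begin{proof}
Only views at ancestors of $A$ can change. At a join, $A$ lies below exactly one child, so the lists of the other child stay fixed. A parent that the algorithm skips has an empty main child cell, so its pools are empty both before and after the update. By induction along the path, all pools and lists are correct after the update. After cancellation, the changes recorded for a list are the symmetric difference of its old and new contents.

At a projection, a change affects one pool entry. At a join, a change to a child list of length $r$ affects $O(\log^2(2s))$ of the products in the parent's pools. In each product the two list lengths multiply to at most $2s$, so at most $2s/r$ entries are affected. Each entry costs time $\tO(1)$, including the bookkeeping for the changes it causes. The index finds the parents in time $\tO(1)$ plus $\tO(1)$ per parent.

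There are $O(n)$ non-empty cells. The lists of a cell and the pools of a join cell occupy $\tO(s)$ words. The pools of a projection cell are charged to the lists of its child cells.
\end{proof}

\begin{theorem}\label{thm:strict}
On a strict view tree, Algorithm~\ref{alg:update} maintains $\Top_s^f(Q(D))$ in worst-case time $\tO(s)$ per update.
\end{theorem}

\begin{proof}
In a strict tree every cell has at most one parent. An update therefore affects at most one cell per node. Each list $L_r$ of such a cell has at most $2r$ net changes, which cost $\tO(s)$ in total by Lemma~\ref{lem:cost}. There are $O(1)$ nodes and $1+\log s$ values of $r$.
\end{proof}

To obtain Theorem~\ref{thm:dynamic}, take the tree from Lemma~\ref{lem:strict} and run the algorithm once for each probe of Theorem~\ref{thm:probes}. The lengths sum to $\tO(1/\eps^2)$, which gives the time and space bounds. At any given moment the set $Q(D)$ is independent of the probes, so Theorem~\ref{thm:probes} provides \textsc{estimate} and \textsc{sample}. For a union of queries, we maintain each member separately and merge the results by~\eqref{eq:union} when one of these operations is called.

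\subsection{Non-hierarchical queries}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $Q$ is not hierarchical, there are variables $Y,Z$ and atoms
\[
A_1\in\at(Y)\setminus\at(Z),\qquad A_2\in\at(Y)\cap\at(Z),\qquad A_3\in\at(Z)\setminus\at(Y).
\]
Since $Q$ is self-join-free, we can fill the relations of different atoms independently. In all tuples below, variables other than $Y$ and $Z$ take the value $1$.

Let $G$ be a graph with $m$ edges and no isolated vertices. For each edge and each of its orientations $(u,v)$, insert the tuple given by $Y=u$, $Z=v$ into every atom except $A_1$ and $A_3$. Then process the vertices $w$ one at a time. For every neighbor $u$ of $w$, insert $Y=u$ into $A_1$ and $Z=u$ into $A_3$. Call \textsc{estimate}, and delete these tuples again.

At the time of the call, every satisfying assignment maps $(Y,Z)$ to an edge because of $A_2$. Both endpoints are neighbors of $w$ because of $A_1$ and $A_3$. Conversely, every such edge gives a satisfying assignment. So a correct estimate is non-zero exactly when $w$ lies in a triangle. We use $O(m)$ operations in total. Taking the majority over $O(\log m)$ independent runs makes all answers correct with probability at least $2/3$.
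\end{proof}

\section{Acyclic Queries With Monotone Updates}\label{sec:monotone}

We use the same data structure on an arbitrary view tree. The analysis now depends on the scores being random.

\begin{lemma}\label{lem:changes}
Let $U_0\subseteq U_1\subseteq\dots\subseteq[n]^I$ be a fixed finite chain, let $f$ be a random table, and let $r\ge1$. The expected total number of changes along the sequence $\Top_r^f(U_0),\Top_r^f(U_1),\dots$ is $O(r\lambda^{2k})$.
\end{lemma}

\begin{proof}
Once a tuple belongs to the set, its rank can only grow. Each tuple therefore enters the list at most once and leaves it at most once. It suffices to count the tuples that ever appear.

The sets of size less than $r$ contribute fewer than $r$ tuples altogether. Group the other sets into phases according to $\lfloor\log|U_t|\rfloor$. There are at most $\lambda$ phases by~\eqref{eq:lambda}. Let $A$ and $B$ be the first and last set of a phase. With $m:=|A|$, we have $m\ge r$ and $|B|<2m$.

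Partition $A$, independently of $f$, into $r$ parts of size at least $\lfloor m/r\rfloor\ge m/(2r)$. By Lemma~\ref{lem:balanced}, $f$ is balanced for all parts except with probability $kme^{-\lambda/2}\le\eta$. If it is, each part contains a tuple $x$ with
\[
2^{f(x)}\ge T:=\frac{m}{2r\lambda^k}.
\]
Every set of the phase contains these $r$ tuples. Hence every tuple listed during the phase belongs to $\{x\in B:2^{f(x)}\ge T\}$. By Lemma~\ref{lem:tail}, the expected size of this set is at most $2m\lambda^{k-1}/T=4r\lambda^{2k-1}$. The exceptional event adds at most $n^k\eta\le1$ to the expectation. Summing over the phases proves the lemma.
\end{proof}

Read backwards, the lemma also applies to decreasing chains.

\begin{theorem}\label{thm:amortized}
Let $f$ be a random table. Consider a fixed sequence consisting only of insertions or only of deletions, in which the largest database $D^*$ has $N$ tuples. On any view tree, Algorithm~\ref{alg:update} processes the sequence in total expected time $\tO(Ns)$.
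\end{theorem}

\begin{proof}
The successive views of a cell form a monotone chain that does not depend on $f$. By Lemma~\ref{lem:changes}, each list $L_r$ undergoes $\tO(r)$ net changes in expectation. Only the $O(N)$ cells that are non-empty in $D^*$ ever change.

Call a pair of a cell and one of its parents a \emph{link} in either of two cases:
\begin{itemize}
\item the cell belongs to a main child and is non-empty in $D^*$;
\item the cell belongs to a side child, and the parent's main child cell is non-empty in $D^*$.
\end{itemize}
By monotonicity, changes are passed only along links. Each main child cell that is non-empty in $D^*$ accounts for at most two links. So there are $O(N)$ links, and they do not depend on $f$. By Lemma~\ref{lem:cost}, the expected time spent on one link is $\sum_r\tO(r)\cdot\tO(s/r)=\tO(s)$. The other terms of Lemma~\ref{lem:cost} contribute $\tO(s)$ per cell in expectation and $\tO(1)$ per update.
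\end{proof}

Theorem~\ref{thm:monotone} follows by summing over the probes of Theorem~\ref{thm:probes}. Linearity of expectation applies even though their tables are dependent. For deletions, we first build the structure by inserting the $N$ initial tuples. Unions of queries are handled as in Section~\ref{sec:dynamic}.

\section{A Sketch for Unions and Products}\label{sec:sketch}

It remains to prove Theorem~\ref{thm:probes}. Any probe reveals whether $U$ is empty, so we fix a non-empty $U\subseteq[n]^k$ and write $m:=|U|$. For a tuple $x$, let $x_{\le i}$ and $x_{<i}$ be its prefixes of lengths $i$ and $i-1$.

\subsection{A sample with equal marginals}

Let $h$ and $g$ be independent random tables. Define $d$ from $h$ by~\eqref{eq:d}, and let $\theta:=d(())=\max_{x\in U}h(x)$. Our sample is
\begin{equation}\label{eq:sample}
S:=\bigl\{x\in U:\ g(i,x_i)\ge d(x_{<i})-d(x_{\le i})\text{ for all }i\in[k]\bigr\}.
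\end{equation}
For $i\in[k]$, the \emph{hybrid table} $f_i$ agrees with $g$ on attributes $1,\dots,i$ and with $h$ on the others. Each $f_i$ is a random table. Define
\[
H_i:=\{x\in U:f_i(x)\ge\theta\},\qquad C:=\max_{i\in[k]}|H_i|,\qquad K:=(6\lambda)^k.
\]

\begin{lemma}\label{lem:sample}
The following statements hold, where balance refers to $U$.
\begin{enumerate}
\item[(i)] For every fixed $h$ and every $x\in U$, we have $\Pr_g(x\in S)=2^{-\theta}$.
\item[(ii)] For every fixed balanced $h$, we have $\Pr_g(|S|>K)\le\eta$.
\item[(iii)] $\E_{h,g}\bigl[C\cdot\mathbf 1[h\text{ is balanced}]\bigr]\le k\lambda^{2k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $k$ conditions in~\eqref{eq:sample} concern distinct entries of $g$. Their thresholds are non-negative integers with sum $d(())-d(x)=\theta$.

(ii) Fix a prefix $p$ of length $i-1<k$, and count the values $v$ with $g(i,v)\ge d(p)-d(pv)$. This count is a sum of independent indicators with mean $\sum_v2^{d(pv)-d(p)}\le\lambda$. By a Chernoff bound, it exceeds $6\lambda$ with probability at most $2^{-6\lambda}\le e^{-\lambda/2}$. So with probability at least $1-\eta$, the count is at most $6\lambda$ for all of the at most $kn^k$ proper prefixes. The trie of $S$ then has depth $k$ and at most $6\lambda$ children per node, which gives $|S|\le K$.

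(iii) If $h$ is balanced, then $2^\theta\ge m/\lambda^k$ by Lemma~\ref{lem:balanced}. In that case $H_i\subseteq\{x\in U:2^{f_i(x)}\ge m/\lambda^k\}$. By Lemma~\ref{lem:tail}, the latter set has expected size at most $\lambda^{2k-1}$. Now sum over $i$.
\end{proof}

\subsection{Recovering the sample from ranked lists}

For $s\ge1$, define the \emph{truncated sample}
\[
S_s:=\begin{cases}S&\text{if }C<s\text{ and }|S|\le K,\\ \emptyset&\text{otherwise.}\end{cases}
\]

\begin{algorithm}[htb]
\caption{Recovering the truncated sample}\label{alg:decode}
\Function{\textsc{decode}$(h,g,s)$}{
 let $\theta$ be the $h$-score of the tuple in $\Top_1^h(U)$, and set $d'(()):=\theta$\;
 \For{$i=1,\dots,k$}{
  $H_i':=\{x\in\Top_s^{f_i}(U):f_i(x)\ge\theta\}$\;
  \lIf{$|H_i'|=s$}{\Return $\emptyset$}
  \ForEach{length-$i$ prefix $p$ of a tuple in $H_i'$}{
   $d'(p):=\max\{h(z):pz\in H_i'\}$\;
  }
 }
 let $S'$ consist of all $x\in H_k'$ such that $d'$ is defined on every prefix of $x$ and $g(i,x_i)\ge d'(x_{<i})-d'(x_{\le i})$ for all $i$\;
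 \Return $S'$ if $|S'|\le K$, and $\emptyset$ otherwise\;
}
\end{algorithm}

\begin{lemma}\label{lem:decode}
Given $\Top_1^h(U)$ and $\Top_s^{f_1}(U),\dots,\Top_s^{f_k}(U)$, Algorithm~\ref{alg:decode} returns $S_s$ in time $\tO(s)$. Moreover, $S_1=\emptyset$.
\end{lemma}

\begin{proof}
The set $H_i$ is an initial segment of $U$ in the order of $f_i$, so $|H_i'|=\min\{s,|H_i|\}$. Thus the algorithm returns from within the loop exactly when $C\ge s$. Suppose that $C<s$. Then $H_i'=H_i$ for all $i$, and we must show that $S'=S$.

First, $d'$ agrees with $d$ wherever it is defined. Indeed, let $pz\in H_i$ with $p$ of length $i$, and let $z^*$ attain the maximum in~\eqref{eq:d}. Then
\[
f_i(pz^*)=g(p)+h(z^*)\ge g(p)+h(z)\ge\theta.
\]
So $pz^*\in H_i$ and $d'(p)=d(p)$. This proves $S'\subseteq S$.

Conversely, let $x\in S$ and $i\in[k]$. Adding the first $i$ inequalities in~\eqref{eq:sample} gives $g(x_{\le i})+d(x_{\le i})\ge\theta$. Hence $x_{\le i}$, followed by its best completion, lies in $H_i$, and $d'(x_{\le i})$ is defined. The case $i=k$ shows that $x\in H_k$. Therefore $x\in S'$.

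The inclusion $S\subseteq H_k$ also shows that $C<1$ forces $S=\emptyset$, so $S_1=\emptyset$. The time bound follows by sorting each $H_i'$ lexicographically.
\end{proof}

\subsection{Estimating the size}

Let $\Lambda:=\lambda^{2k}$. Call $h$ \emph{good} if it is balanced, $2^\theta\le\lambda^km$, and $\E_g[C]\le\Lambda$.

\begin{lemma}\label{lem:good}
A random table $h$ is good with probability at least $15/16$.
\end{lemma}

\begin{proof}
Balance fails with probability at most $\eta\le1/\lambda$. Apply Lemma~\ref{lem:tail} with $T=\lambda^km$ and take a union bound over $U$. This shows that the second condition fails with probability at most $1/\lambda$. By Lemma~\ref{lem:sample}(iii) and Markov's inequality, the probability that $h$ is balanced but violates the third condition is at most $k/\lambda$. The total is $(k+2)/\lambda\le1/16$.
\end{proof}

We set
\[
J:=\Bigl\lceil\log\frac{4K\Lambda\lambda^k}{\eps}\Bigr\rceil,\qquad
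B:=\frac{64JK^2\Lambda\lambda^{2k}}{\eps^2},\qquad
\rho_j:=\Bigl\lceil\frac{B}{2^j}\Bigr\rceil\quad(j\in[J]).
\]
Draw one random table $h$, and independent random tables $g_{j,t}$ for $j\in[J]$ and $t\in[\rho_j]$. We use the probe $(h,1)$. For every pair $(j,t)$ we also use the $k$ hybrids of $g_{j,t}$ and $h$, each with length $2^j$. By Lemma~\ref{lem:decode}, the results of these probes determine
\[
\Delta_{j,t}:=|S_{2^j}|-|S_{2^{j-1}}|,\qquad\text{with both samples formed from $h$ and $g_{j,t}$.}
\]
Our estimate is $2^\theta M$, where
\[
M:=\sum_{j=1}^J\frac1{\rho_j}\sum_{t=1}^{\rho_j}\Delta_{j,t}.
\]

\begin{lemma}\label{lem:estimate}
With probability at least $3/4$, we have $|2^\theta M-m|\le\eps m$. The probes have total length $O(\lambda^{6k+2}/\eps^2)$.
\end{lemma}

\begin{proof}
Condition on a good $h$. The variables $\Delta_{j,t}$ are then independent. By Lemma~\ref{lem:sample}(i) and goodness,
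\[
\mu:=\E_g|S|=m2^{-\theta}\ge\lambda^{-k}.
\]

We first bound the bias. Since $S_1=\emptyset$, the expectations telescope to $\E M=\E_g|S_{2^J}|$. By Markov's inequality, Lemma~\ref{lem:sample}(ii), and~\eqref{eq:lambda},
\[
0\le\mu-\E M\le K\,\Pr_g(C\ge2^J)+m\,\Pr_g(|S|>K)
\le\frac{K\Lambda}{2^J}+n^k\eta
\le\frac{\eps}{4\lambda^k}+\frac{\eps}{32\lambda^k}\le\frac{\eps\mu}2.
\]

Next we bound the variance. We always have $0\le\Delta_{j,t}\le K$, and $\Delta_{j,t}\ne0$ requires $C\ge2^{j-1}$. Hence $\E\Delta_{j,t}^2\le K^2\Lambda/2^{j-1}$, and
\[
\Var M\le\sum_{j=1}^J\frac{K^2\Lambda}{2^{j-1}\rho_j}\le\frac{2JK^2\Lambda}{B}=\frac{\eps^2}{32\lambda^{2k}}\le\frac18\Bigl(\frac{\eps\mu}2\Bigr)^2.
\]
By Chebyshev's inequality, $|M-\mu|\le\eps\mu$ with probability at least $7/8$. Multiplying by $2^\theta$ gives the desired error bound. With Lemma~\ref{lem:good}, the overall failure probability is at most $1/8+1/16<1/4$.

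Finally, $J=O(\lambda)$. The total length is therefore
\[
1+k\sum_{j=1}^J\rho_j2^j\le1+k(JB+2^{J+1})=O(\lambda^{6k+2}/\eps^2).\qedhere
\]
\end{proof}

\subsection{Sampling a tuple}

A \emph{trial} uses fresh tables $h$ and $g$, the probe $(h,1)$, and the $k$ hybrid probes of length $2^J$. It computes $S_{2^J}$ and draws $t\in[K]$ uniformly at random. If $t\le|S_{2^J}|$, the trial outputs the lexicographically $t$-th tuple of $S_{2^J}$. Otherwise it fails.

\begin{lemma}\label{lem:trial}
A trial succeeds with probability at least $1/(2K\lambda^k)$. Conditioned on success, its output is within total variation distance $\eps/3$ of uniform on $U$.
\end{lemma}

\begin{proof}
All probabilities here are over both $h$ and $g$. By Lemma~\ref{lem:sample}(i), every $x\in U$ lies in $S$ with the same probability $\pi:=\E[2^{-\theta}]$. Lemma~\ref{lem:good} gives $\E|S|=m\pi\ge\frac{15}{16}\lambda^{-k}$.

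To bound the loss from truncation, we distinguish three cases: $h$ is not balanced; $h$ is balanced and $|S|>K$; or $h$ is balanced, $|S|\le K$, and $C\ge2^J$. Lemmas~\ref{lem:balanced} and~\ref{lem:sample} yield
\[
\E|S|-\E|S_{2^J}|\le2n^k\eta+\frac{K\cdot k\lambda^{2k-1}}{2^J}\le\frac{\eps}{16\lambda^k}+\frac{\eps}{64\lambda^k}\le\frac\eps4\,m\pi.
\]
The success probability is thus $\E|S_{2^J}|/K\ge(1-\eps/4)m\pi/K\ge1/(2K\lambda^k)$.

A given $x$ is output with probability at most $\pi/K$. Conditioned on success, it is output with probability at most $1/((1-\eps/4)m)\le(1+\eps/3)/m$. Summing the excess over $1/m$ across all $x\in U$ bounds the total variation distance by $\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:probes}]
For counting, take the median of $O(\log n)$ independent copies of the estimator in Lemma~\ref{lem:estimate}. Their probes have total length $O(\lambda^{6k+3}/\eps^2)$.

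For sampling, prepare $2K\lambda^{k+1}$ independent trials and return the output of the first one that succeeds. Their probes have total length $O(K\lambda^{k+1}2^J)=O(\lambda^{6k+1}/\eps)$. All trials fail with probability at most $e^{-\lambda}\le\eps/3$. Adding the error from Lemma~\ref{lem:trial} and the error from capping the scores gives total variation distance at most $\eps$.

Every probe uses a table $h$ or a hybrid table, and each of these is a random table. By Lemma~\ref{lem:decode}, the decoding time is near-linear in the total length.
\end{proof}

Theorem~\ref{thm:sketch} follows by letting $\sk(U)$ be the results of these probes on $U$, with the tables as shared randomness. By Lemma~\ref{lem:compose}, a union or a product costs time $\tO(s)$ for a probe of length $s$. To decode a set with fewer than $k$ attributes, we first take its product with a fixed tuple on the missing attributes.

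\begin{thebibliography}{99}\small

\bibitem{ACDKO26} M.~Abo-Khamis, E.~Chmielewski, A.~Draghici, A.~Kara, and D.~Olteanu. Maintaining queries under updates using heavy-light partitioning of the input relations. arXiv:2605.08397, 2026.

\bibitem{AMM22} R.~Addanki, A.~McGregor, and C.~Musco. Non-adaptive edge counting and sampling via bipartite independent set queries. In \emph{ESA}, 2022.

\bibitem{AYZ97} N.~Alon, R.~Yuster, and U.~Zwick. Finding and counting given length cycles. \emph{Algorithmica}, 1997.

\bibitem{ACP14} R.~R. Amossen, A.~Campagna, and R.~Pagh. Better size estimation for sparse matrix products. \emph{Algorithmica}, 2014.

\bibitem{ACJR21} M.~Arenas, L.~A. Croquevielle, R.~Jayaram, and C.~Riveros. When is approximate counting for conjunctive queries tractable? In \emph{STOC}, 2021.

\bibitem{BJKST02} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, D.~Sivakumar, and L.~Trevisan. Counting distinct elements in a data stream. In \emph{RANDOM}, 2002.

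\bibitem{BFMY83} C.~Beeri, R.~Fagin, D.~Maier, and M.~Yannakakis. On the desirability of acyclic database schemes. \emph{J. ACM}, 1983.

\bibitem{BKS17} C.~Berkholz, J.~Keppeler, and N.~Schweikardt. Answering conjunctive queries under updates. In \emph{PODS}, 2017. arXiv:1702.06370.

\bibitem{BBCW26} S.~Bhore, K.~Bringmann, T.~M. Chan, and Y.~Wang. Dynamic and streaming algorithms for union volume estimation. arXiv:2602.16306, 2026.

\bibitem{BB13} J.~Brault-Baron. \emph{De la pertinence de l'\'enum\'eration: complexit\'e en logiques propositionnelle et du premier ordre}. PhD thesis, Universit\'e de Caen, 2013.

\bibitem{CDOZ26} E.~Chmielewski, A.~Draghici, D.~Olteanu, and H.~Zhang. The role of semirings in incremental view maintenance. arXiv:2606.07795, 2026.

\bibitem{Coh97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 1997.

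\bibitem{DHY26} B.~Dai, X.~Hu, and K.~Yi. Reservoir sampling over joins. \emph{ACM Trans. Database Syst.}, 2026.

\bibitem{DHK22} S.~Deep, X.~Hu, and P.~Koutris. Ranked enumeration of join queries with projections. \emph{Proc. VLDB Endow.}, 2022.

\bibitem{DLM22} H.~Dell, J.~Lapinskas, and K.~Meeks. Approximately counting and sampling small witnesses using a colorful decision oracle. \emph{SIAM J. Comput.}, 2022.

\bibitem{FM85} P.~Flajolet and G.~N. Martin. Probabilistic counting algorithms for data base applications. \emph{J. Comput. Syst. Sci.}, 1985.

\bibitem{FGRZ22} J.~Focke, L.~A. Goldberg, M.~Roth, and S.~\v{Z}ivn\'y. Approximately counting answers to conjunctive queries with disequalities and negations. In \emph{PODS}, 2022.

\bibitem{GGKR05} S.~Ganguly, M.~Garofalakis, A.~Kumar, and R.~Rastogi. Join-distinct aggregate estimation over update streams. In \emph{PODS}, 2005.

\bibitem{Gil08} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.}, 2008.

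\bibitem{HJ12} T.~Hazan and T.~Jaakkola. On the partition function and random maximum a-posteriori perturbations. In \emph{ICML}, 2012.

\bibitem{HMJ13} T.~Hazan, S.~Maji, and T.~Jaakkola. On sampling from the Gibbs distribution with random maximum a-posteriori perturbations. In \emph{NIPS}, 2013.

\bibitem{HH26} X.~Hu and J.~Huang. Towards output-optimal uniform sampling and approximate counting for join-project queries. In \emph{PODS}, 2026.

\bibitem{JVV86} M.~Jerrum, L.~Valiant, and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theor. Comput. Sci.}, 1986.

\bibitem{KNOZ20} A.~Kara, M.~Nikolic, D.~Olteanu, and H.~Zhang. Trade-offs in static and dynamic evaluation of hierarchical queries. In \emph{PODS}, 2020.

\bibitem{NO18} M.~Nikolic and D.~Olteanu. Incremental view maintenance with triple lock factorization benefits. In \emph{SIGMOD}, 2018.

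\bibitem{TW12} S.~Tirthapura and D.~P. Woodruff. Rectangle-efficient aggregation in spatial data streams. In \emph{PODS}, 2012.

\bibitem{WH26} Q.~Wang and X.~Hu. Answering conjunctive queries with aggregations under updates. arXiv:2607.23881, 2026.

\bibitem{Woo04} D.~P. Woodruff. Optimal space lower bounds for all frequency moments. In \emph{SODA}, 2004.

\bibitem{Yan81} M.~Yannakakis. Algorithms for acyclic database schemes. In \emph{VLDB}, 1981.

\end{thebibliography}
\end{document}
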